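# A short proof of the asymptotic $k$-SAT threshold formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method places the satisfiability threshold of random $k$-SAT at $2^k\ln2-\frac12(1+\ln 2)+o_k(1)$. Coja-Oghlan and Panagiotou confirmed this prediction by a long second moment computation over "covers". We give a short, self-contained proof with error term $k^32^{-k/2}$. It inserts the clauses one at a time and tracks a single weighted sum over ordinary truth assignments.

*MSC: 60C05, 05C80.*

## 1. Introduction

Fix $k\ge3$. A *random clause* over the variables $x_1,\dots,x_N$ is a disjunction of $k$ literals, drawn independently and uniformly from the $2N$ possible ones. Let $\Phi_k(N,M)$ be the conjunction of $M$ independent random clauses. An event occurs *with high probability* (w.h.p.) if its probability tends to $1$ as $N\to\infty$.

Friedgut [9] showed that satisfiability has a sharp threshold sequence $r_k(N)$: for each fixed $\eta>0$, the formula is satisfiable w.h.p. if $M/N<(1-\eta)r_k(N)$ and unsatisfiable w.h.p. if $M/N>(1+\eta)r_k(N)$. Calculations from statistical physics [13, 14] locate the threshold within $o_k(1)$ of
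$$r_*=2^k\ln2-\frac{1+\ln2}{2}.$$
The upper bound $r_*+o_k(1)$ follows from a first moment argument [11]. The lower bound is much harder. Achlioptas and Peres [2] came within $O_k(k)$ of $r_*$, and Coja-Oghlan and Panagiotou [5] closed the gap. We reprove their result in the following form.

**Theorem 1.1.** *Let $\varepsilon_k=k^32^{-k/2}$. For all sufficiently large $k$, the formula $\Phi_k(N,M)$ is satisfiable w.h.p. if $M/N\le r_*-\varepsilon_k$ and unsatisfiable w.h.p. if $M/N\ge r_*+\varepsilon_k$. In particular,*
$$r_*-\varepsilon_k\le\liminf_{N\to\infty}r_k(N)\le\limsup_{N\to\infty}r_k(N)\le r_*+\varepsilon_k .\tag{1.1}$$

For the finitely many remaining $k$, (1.1) holds trivially with a larger $\varepsilon_k$. Thus Theorem 1.1 contains [5, Theorem 1.1], including the error term $2^{-k/2+o(k)}$ obtained there.

The argument of [5] prunes the formula, assigns types to literals and clauses on the basis of Survey Propagation, and optimises a second moment over a high-dimensional space of overlaps. None of these steps occurs below, and our only optimisation is over one real variable. We do not need Friedgut's theorem either, except to give meaning to the notation in (1.1).

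Section 2 reviews the literature and the origins of our tools. Section 3 explains the strategy. Section 4 reduces the theorem to four propositions, which are proved in Sections 5–7.

## 2. Related work

### 2.1. The physics perspective

According to the cavity method, the satisfying assignments near the threshold split into well-separated clusters. From density $2^k\ln2-\frac32\ln2+o_k(1)$ onwards, a bounded number of clusters is expected to hold most of them [12]. This phenomenon is called *condensation*. The value $r_*$ results from counting clusters instead of assignments [13, 14]. We use this picture only as a guide in choosing a weight function.

### 2.2. Rigorous work

The second moment approach to the $k$-SAT threshold for fixed $k$ goes back to Achlioptas and Moore [1], and was developed further in [2, 5]. Ding, Sly and Sun [6] extended the method of [5] considerably and determined the exact threshold for large $k$. Our argument does not reach that precision. Recently Carenini [3] proved that $r_k(N)$ converges for every $k\ge3$; see [15] for another proof. Panchenko [17] characterised the limit by a variational problem. We are not aware of a derivation of the lower bound in (1.1) from these recent results.

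The present proof borrows three ideas.

* *Free variables.* Discounting assignments in which single variables can be flipped is the basis of the upper bounds in [7, 11]. Coja-Oghlan and Panagiotou [4] used the number of such variables to get past condensation in $k$-NAESAT.
* *Adding constraints one at a time.* Perkins and Xu [18] tracked the number of solutions of the symmetric perceptron in this way, using the near-orthogonality of two random solutions to control each step. A related bootstrap for spin glasses is due to Guerra and Toninelli [10]. The expansion in replicas in Section 6 is standard [8].
* *Deleting variables.* The passage from almost satisfiable to satisfiable formulas is due to OpenAI [16] for $k=3$, and was extended to all $k$ by Panchenko [17]. It rests on Carenini's comparison of short and full clauses [3], which has a precursor in [9]. Section 7 is a variant of this argument. We prove it in full because we need the dependence on $k$.

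The new ingredient is the free energy bound of Proposition 4.3. It is obtained from a penalty on free variables that changes with the density.

## 3. Outline

Sections 3.1–3.3 are motivation only. Nothing in the proofs depends on them.

### 3.1. Asymmetry

Satisfying assignments tend to give each variable the sign with which it occurs more often. Hence two of them are slightly correlated, and the second moment of their number exceeds the square of the first by an exponential factor. The correlation is tiny for large $k$, but the second moment method tolerates none. The types in [5] serve to remove it.

We estimate the expected logarithm of a partition function $Z$ instead. This quantity is insensitive to small correlations. If two typical assignments are nearly orthogonal, then a new clause lowers $\mathbb E\ln Z$ by very nearly $|\ln(1-2^{-k})|$. Conversely, as long as $Z$ is about as large as predicted, a first moment bound on pairs shows that two typical assignments are nearly orthogonal. These two statements keep each other true as the density grows.

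### 3.2. Condensation

For the plain number of satisfying assignments this bootstrap stops at the condensation point, where pairs from the same cluster take over. Near the threshold, the cluster of $\sigma$ is essentially the subcube spanned by the $U(\sigma)$ variables that can be flipped individually. Thus the weight $2^{-U(\sigma)}$ gives each cluster a total weight of about one.

We want this weight at the final density $r$. A variable that is free at density $t<r$ stays free until $r$ with probability about $e^{-k2^{-k}(r-t)}$. So at density $t$ we charge it its expected final factor, about $1-\frac12e^{-k2^{-k}(r-t)}$. With this choice, the loss from tightening the penalty cancels the gain from new clauses that constrain free variables. We therefore never have to estimate the typical value of $U$.

### 3.3. Soft constraints

To keep $\ln Z$ finite, we allow violated clauses at a price of $e^{-\beta}$ each. The bootstrap tolerates $\beta=2^{12k}$, and so yields an assignment that violates only about $2^{-12k}N$ clauses. The deletion argument shows that lowering the density by $2^{1-k}$ removes these violations.

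### 3.4. Preliminaries and notation

We assume throughout that $k$ is large and that $N$ is large in terms of $k$. The symbol $O_k(\cdot)$ hides absolute constants. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ with $k$ fixed. All estimates are uniform in the density $t\in[0,2^k]$. We write $H(y)=-y\ln y-(1-y)\ln(1-y)$.

Assignments are vectors $\sigma\in\{\pm1\}^N$. The *overlap* of two assignments is $R(\sigma,\tau)=\frac1N\sum_i\sigma_i\tau_i$.

Let independent random clauses arrive according to a Poisson process of rate $N$, and let $\Phi_t$ consist of those that have arrived by time $t$. The first $M$ clauses form a copy of $\Phi_k(N,M)$. The numbers of clauses of $\Phi_t$ in disjoint classes are independent Poisson variables. The letter $C$ denotes a further, independent random clause.

**Fact 3.1.** *Let $F$ be a function of formulas that ignores the order of the clauses and changes by at most $c$ when a clause is added. Then*
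$$\frac{d}{dt}\mathbb E F(\Phi_t)=N\,\mathbb E[F(\Phi_t\wedge C)-F(\Phi_t)],\qquad \operatorname{Var}F(\Phi_t)\le5c^2tN.$$

*Proof.* The identity follows by differentiating the Poisson series. Given the number $m$ of clauses, the clause exposure martingale has increments at most $2c$, so the conditional variance is at most $4c^2m$. The conditional mean is a $c$-Lipschitz function of $m$, so its variance is at most $c^2tN$. ∎

Unusually short formulas inflate first moments in the Poisson model. To exclude them, let $\mathcal E_t$ be the event that $\Phi_t$ has at least $tN-N^{2/3}$ clauses. Chebyshev's inequality gives $\mathbb P[\mathcal E_t]=1-o(1)$.

**Fact 3.2.** *Let $t'=t/(1-2^{-k})$. For every function $F\ge0$ of formulas,*
$$\mathbb E[\mathbf 1_{\mathcal E_t}F(\Phi_t)]\le e^{2^{-k}t'N+o(N)}(1-2^{-k})^{tN}\,\mathbb E F(\Phi_{t'}).$$

*Proof.* At a formula with $m$ clauses, the likelihood ratio of $\Phi_t$ to $\Phi_{t'}$ is $e^{(t'-t)N}(t/t')^m=e^{2^{-k}t'N}(1-2^{-k})^m$. ∎

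## 4. The weighted partition function

### 4.1. The random variable

Let $V(\sigma)$ be the number of clauses that $\sigma$ violates. A clause *supports* the variable $v$ under $\sigma$ if exactly one of its $k$ positions holds a true literal, and this literal is $v$ or $\neg v$. Let $U(\sigma)$ be the number of variables that no clause supports. For any $\sigma$ and $v$,
$$\mathbb P[\sigma\text{ violates }C]=2^{-k},\qquad \mathbb P[C\text{ supports }v\text{ under }\sigma]=k2^{-k}/N.\tag{4.1}$$

We fix the parameters
$$r=r_*-\frac{\varepsilon_k}2,\qquad\delta=\frac{2^{-k}\varepsilon_k}{20},\qquad q=k2^{-k/2},$$
$$\beta=2^{12k},\qquad b=1-e^{-\beta},\qquad\kappa=k2^{-k}-5k^24^{-k}.$$
For $0\le t\le r$ define, with $V$ and $U$ evaluated in $\Phi_t$,
$$\theta(t)=1-\tfrac12e^{-\kappa(r-t)},\qquad w_t(\sigma)=e^{-\beta V(\sigma)}\theta(t)^{U(\sigma)},\qquad Z_t=\sum_\sigma w_t(\sigma).$$

Our aim is to compare $\frac1N\mathbb E\ln Z_t$ with
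$$\psi(t)=\ln2+t\ln(1-2^{-k})-2^{-k-1}.$$
Since $\ln(1-2^{-k})=-2^{-k}-\frac124^{-k}+O_k(8^{-k})$, we have $\psi(r_*)=O_k(4^{-k})$. The slope of $\psi$ is less than $-2^{-k}$. Hence
$$\psi(t)\ge9\delta\quad\text{for }t\le r,\qquad\psi(r_*+\varepsilon_k/2)\le-9\delta.\tag{4.2}$$

### 4.2. The main steps

Section 5 contains two first moment calculations. The first gives the upper bound on the threshold.

**Proposition 4.1.** *W.h.p. $\Phi_{r_*+\varepsilon_k/2}$ is unsatisfiable.*

The second bounds the total weight of correlated pairs,
$$W_t=\sum_{\sigma,\tau:\,R(\sigma,\tau)>q}w_t(\sigma)w_t(\tau).$$

**Proposition 4.2.** *For $0\le t\le r$ we have $\mathbb E[\mathbf 1_{\mathcal E_t}W_t]\le\exp\big(N(2\psi(t)-5\delta)+o(N)\big)$.*

In Section 6 we feed this into the bootstrap and obtain the following.

**Proposition 4.3.** *For $0\le t\le r$ we have $\frac1N\mathbb E\ln Z_t\ge\psi(t)-\delta$.*

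Finally, a *partial assignment* gives each variable one of the values $+1,-1,*$. Literals of a starred variable are never false, and a clause is *violated* if all its literals are false. Let $D(\Phi)$ be the least number of stars in a partial assignment that violates no clause of $\Phi$.

Then $D(\Phi)=0$ if and only if $\Phi$ is satisfiable, and adding a clause raises $D$ by $0$ or $1$. Starring one variable in each violated clause shows that $D(\Phi)\le\min_\sigma V(\sigma)$. In Section 7 we prove the following bound.

**Proposition 4.4.** *Fix $0\le s<t\le2^k$ and $0<\zeta\le1$, and let $L=k2^k$. For large $N$,*
$$\mathbb P[\Phi_s\text{ is unsatisfiable}]\le2\zeta+\frac{42L^{3/2}}{\zeta(t-s)}\left(\frac{\mathbb E D(\Phi_t)}N\right)^{1/4}.$$

*Proof of Theorem 1.1 (assuming Propositions 4.1–4.4).* Since $\theta\le1$, we have $Z_r\le2^N\exp(-\beta D(\Phi_r))$. Proposition 4.3 and (4.2) give $\mathbb E\ln Z_r\ge0$. Therefore $\mathbb ED(\Phi_r)\le2^{-12k}N$.

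Put $s_1=r-2^{-k}$ and $s_2=r-2^{1-k}$. Proposition 4.4 with $(s,t)=(s_1,r)$ and $\zeta=1/5$ yields
$$\mathbb P[D(\Phi_{s_1})>0]\le\tfrac25+210\,k^{3/2}2^{-k/2}\le\tfrac12 .$$
Consequently $\frac12(\mathbb ED(\Phi_{s_1}))^2\le\operatorname{Var}D(\Phi_{s_1})=O(N)$, by Fact 3.1. So $\mathbb ED(\Phi_{s_1})=o(N)$.

Apply Proposition 4.4 again, with $(s,t)=(s_2,s_1)$ and arbitrarily small $\zeta$. It shows that $\Phi_{s_2}$ is satisfiable w.h.p. As $s_2>r_*-\varepsilon_k$, this formula has more than $(r_*-\varepsilon_k)N$ clauses w.h.p. The first assertion follows by monotonicity. The second follows in the same way from Proposition 4.1. ∎

## 5. The first moment

By (4.1), the number of clauses of $\Phi_{t'}$ that support a given variable under a given assignment is Poisson with mean $\lambda=k2^{-k}t'$. If $|t-2^k\ln2|\le2k$, then
$$\lambda=k\ln2+O_k(k^22^{-k}),\qquad e^{-\lambda}=2^{-k}+O_k(k^24^{-k}).\tag{5.1}$$

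### 5.1. The upper bound

The following argument is that of [7, 11].

*Proof of Proposition 4.1.* Let $t=r_*+\varepsilon_k/2$. Say that a clause *pins* $v$ under $\sigma$ if it is satisfied and all its true literals belong to $v$. Let $K$ count the satisfying assignments under which every false variable is pinned by some clause. If the formula is satisfiable then $K\ge1$, as one sees by taking a satisfying assignment with the most true variables.

Fix $\sigma$. In $\Phi_{t'}$, the number of clauses that pin $v$ is Poisson with mean
$$t'N\big[(\tfrac12+\tfrac1{2N})^k-2^{-k}\big]=\lambda+o(1).$$
These numbers are independent of each other and of $V(\sigma)$. Summing over $\sigma$ gives
$$\mathbb EK(\Phi_{t'})=e^{-2^{-k}t'N}\big(2-e^{-\lambda}+o(1)\big)^N.$$
Fact 3.2, (5.1) and (4.2) now yield
$$\mathbb E[\mathbf 1_{\mathcal E_t}K(\Phi_t)]\le\exp\big(N(\psi(t)+O_k(k^24^{-k}))+o(N)\big)=o(1).$$
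The assertion follows from Markov's inequality and $\mathbb P[\mathcal E_t]=1-o(1)$. ∎

### 5.2. Pairs without the penalty

We turn to Proposition 4.2. A pair at Hamming distance $yN$ has overlap $1-2y$, so $W_t$ involves only $y<(1-q)/2$. For most pairs we can afford to drop the factor $\theta^U$. What remains is governed by the function
$$G(y)=H(y)-\big(1-(1-y)^k\big)\ln2.$$

**Claim 5.1.** *We have $G(y)\le e2^{-k}$ for $0\le y\le k2^{-k}$, and $G(y)\le-k2^{-k}$ for $k2^{-k}\le y\le(1-q)/2$.*

*Proof.* We use $H(y)\le y\ln(e/y)$ and $1-(1-y)^k\ge ky-k^2y^2/2$.

* If $y\le k^{-2}$, then $G(y)\le y\big(2-\ln(2^ky)\big)$. This is always at most $e2^{-k}$, and it is at most $-y$ once $y\ge k2^{-k}$.
* If $k^{-2}\le y\le1/k$, then $G(y)\le y\big(1+2\ln k-\frac k2\ln2\big)\le-k^{-2}$.
* If $1/k\le y\le1/10$, then $G(y)\le H(1/10)-(1-1/e)\ln2<-1/10$.
* If $1/10\le y\le(1-q)/2$, put $R=1-2y\in[q,4/5]$. Since $H(y)\le\ln2-R^2/2$, we have $G(y)\le-R^2/2+((1+R)/2)^k$. For $R\le1/k$ this is at most $(e-k^2/2)2^{-k}$. For $R>1/k$ it is at most $0.9^k-1/(2k^2)$. ∎

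**Lemma 5.2.** *Let $0\le t\le r$ and $y<(1-q)/2$. Suppose that $y\ge k2^{-k}$ or $t\le r-k$. Then the pairs at distance $yN$ contribute at most $\exp(N(2\psi(t)-5\delta))$ to $\mathbb EW_t$.*

*Proof.* There are at most $\exp(N(\ln2+H(y)))$ such pairs. Both members of a pair violate $C$ with probability $2^{-k}(1-y)^k$. Since the clauses form a Poisson process,
$$\mathbb E[w_t(\sigma)w_t(\tau)]\le\mathbb E e^{-\beta V(\sigma)-\beta V(\tau)}=\exp\big(-tN2^{-k}(2b-b^2(1-y)^k)\big).$$
Moreover,
$$2\psi(t)=2\ln2-2bt2^{-k}+O_k(2^{-k}),\qquad t2^{-k}\le\ln2-(r-t)2^{-k}.$$
Hence the contribution is at most
$$\exp\Big(N\big[2\psi(t)+G(y)-(r-t)2^{-k}(1-y)^k+O_k(2^{-k})\big]\Big).$$
If $y\ge k2^{-k}$, then $G(y)\le-k2^{-k}$ by Claim 5.1. Otherwise $G(y)\le e2^{-k}$, $(1-y)^k\ge1/2$ and $r-t\ge k$. In both cases the bracket is at most $2\psi(t)-k2^{-k}/3\le2\psi(t)-5\delta$. ∎

### 5.3. Close pairs near the threshold

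The remaining pairs are the ones responsible for condensation. Here the penalty is needed.

**Lemma 5.3.** *Let $r-k\le t\le r$, and let $W_t'$ be the part of $W_t$ that comes from pairs at distance at most $k2^{-k}N$. Then*
$$\mathbb E[\mathbf 1_{\mathcal E_t}W_t']\le\exp\big(N(\psi(t)+O_k(k^34^{-k}))+o(N)\big).$$

*Proof.* Write $\theta=\theta(t)=\frac12+O_k(k^22^{-k})$. The inequality $2\theta^{U(\sigma)+U(\tau)}\le\theta^{2U(\sigma)}+\theta^{2U(\tau)}$ and symmetry give $W_t'\le F(\Phi_t)$, where
$$F=\sum_{\sigma,\tau}e^{-\beta V(\sigma)-\beta V(\tau)}\theta^{2U(\sigma)}$$
and the sum runs over the same pairs. We estimate $\mathbb EF(\Phi_{t'})$.

Fix $\sigma$ and $\tau$, let $\Delta$ be the set of variables on which they differ, and put $y=|\Delta|/N\le k2^{-k}$. Let $S_v$ count the clauses that support $v$ under $\sigma$. For $v\in\Delta$, let $S_v'$ count those among them whose other $k-1$ variables lie outside $\Delta$. Then $S_v$ and $S'_v$ are Poisson with means $\lambda$ and $\lambda(1-y)^{k-1}$.

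Every clause counted by $S_v'$ is violated by $\tau$. So the summand of $F$ is at most
$$e^{-\beta V(\sigma)}\prod_{v\notin\Delta}\theta^{2\cdot\mathbf 1\{S_v=0\}}\prod_{v\in\Delta}\theta^{2\cdot\mathbf 1\{S_v=0\}}e^{-\beta S_v'}.$$
These $N+1$ factors depend on disjoint classes of clauses and are therefore independent. The first has mean $\exp(-b2^{-k}t'N)$. By (5.1), a factor with $v\notin\Delta$ has mean
$$1-(1-\theta^2)e^{-\lambda}=1-\tfrac342^{-k}+O_k(k^24^{-k}).$$
For $v\in\Delta$, distinguish the cases $S_v=0$, $S_v'=0<S_v$ and $S_v'>0$. The mean of the factor is at most
$$\theta^2e^{-\lambda}+e^{-\lambda}(e^{\lambda ky}-1)+e^{-\beta}=\tfrac142^{-k}+O_k(k^34^{-k}).$$
These bounds are uniform in $\Delta$. Summing over $\Delta$ by the binomial theorem, and then over $\sigma$, we obtain
$$\mathbb EF(\Phi_{t'})\le2^Ne^{-b2^{-k}t'N}\big(1-2^{-k-1}+O_k(k^34^{-k})\big)^N.$$
Since $(1-b)2^{-k}t'\le e^{-\beta}$, Fact 3.2 completes the proof. ∎

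*Proof of Proposition 4.2.* By (4.2) we have $\psi(t)+O_k(k^34^{-k})\le2\psi(t)-5\delta$. There are at most $N+1$ possible distances, and Lemmas 5.2 and 5.3 cover all of them. ∎

## 6. The free energy

This section proves Proposition 4.3. Put $f(t)=\frac1N\mathbb E\ln Z_t$. Given $\Phi_t$, let $\langle\cdot\rangle$ denote the average over independent samples $\sigma^1,\sigma^2,\dots$ from the distribution $w_t/Z_t$. Set
$$\pi_t=\big\langle\mathbf 1\{R(\sigma^1,\sigma^2)>q\}\big\rangle=W_t/Z_t^2.$$

### 6.1. The overlap

A lower bound on $f$ forces the overlap to be small.

**Lemma 6.1.** *Uniformly over all $t\in[0,r]$ with $f(t)\ge\psi(t)-\delta$, we have $\mathbb E\pi_t=o(1)$.*

*Proof.* For fixed $\theta\in[\frac12,1]$, adding a clause multiplies each weight by $e^{-\beta}$, $1$ or $1/\theta$. So it changes $\ln Z_t$ by at most $\beta$. By Fact 3.1 and Chebyshev's inequality, $Z_t\ge\exp(N(\psi(t)-2\delta))$ with probability $1-O(1/N)$. As $\pi_t\le1$, Proposition 4.2 gives
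$$\mathbb E\pi_t\le o(1)+e^{-2N(\psi(t)-2\delta)}\,\mathbb E[\mathbf 1_{\mathcal E_t}W_t]\le o(1)+e^{-\delta N+o(N)}.\qquad∎$$

### 6.2. The derivative

Conversely, a small overlap keeps $f$ from falling too fast.

**Lemma 6.2.** *For $0\le t\le r$ we have $f'(t)\ge\ln(1-2^{-k})-O_k(k^22^{-5k/2})-2\beta k^2\,\mathbb E\pi_t$.*

To prove this, let $u=\langle U(\sigma^1)\rangle/N$ and $\gamma=1/\theta(t)-1\in[0,1]$. For the new clause $C$ put
$$X=\big\langle\mathbf 1\{\sigma^1\text{ violates }C\}\big\rangle,$$
$$Y=\big\langle\mathbf 1\{\text{under }\sigma^1,\ C\text{ supports a variable that is unsupported in }\Phi_t\}\big\rangle.$$
Adding $C$ at fixed $\theta$ multiplies $Z_t$ by
$$1-bX+\gamma Y\ge(1-bX)(1+\gamma Y).$$
Further, $\partial\ln Z_t/\partial\theta=Nu/\theta$ and $\theta'/\theta=-\kappa\gamma$. Fact 3.1 and the chain rule therefore yield
$$f'(t)\ge\mathbb E\ln(1-bX)+\mathbb E\big[\ln(1+\gamma Y)-\kappa\gamma u\big].\tag{6.1}$$
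Termwise differentiation of the Poisson series is justified because $|\ln Z_t|\le N\ln 2+\beta m$ for a formula with $m$ clauses.

We bound the two terms of (6.1) for a fixed $\Phi_t$, writing $\mathbb E_C$ for the expectation over $C$. Let $\rho_p$ be the fraction of the $2N$ literals that are false under all of $\sigma^1,\dots,\sigma^p$. Then $2\rho_p$ is the fraction of variables on which these assignments agree. If all their pairwise overlaps are at most $q$, it follows that
$$2\rho_p\le\frac1N\sum_{i=1}^N\Big(\frac1p\sum_{a=1}^p\sigma_i^a\Big)^2\le\frac1p+q.\tag{6.2}$$

**Claim 6.3.** *We have $\mathbb E_C\ln(1-bX)\ge\ln(1-2^{-k})-O_k(k^22^{-5k/2})-\beta k^2\pi_t$.*

*Proof.* The literals of $C$ are independent, so $\mathbb E_CX^p=\langle\rho_p^k\rangle$. In particular $\mathbb E_CX=2^{-k}$. By (6.2) and a union bound over pairs of samples,
$$\mathbb E_CX^p\le\Big(\frac1{2p}+\frac q2\Big)^k+k^2\pi_t\qquad(2\le p\le k).$$
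For $p>k$ we use $\mathbb E_CX^p\le\mathbb E_CX^k\le k^{-k}+k^2\pi_t$. Since $\sum_{p\ge1}b^p/p=\beta$,
$$-\mathbb E_C\ln(1-bX)=\sum_{p\ge1}\frac{b^p}p\,\mathbb E_CX^p\le2^{-k}+\frac{4^{-k}}2(1+2q)^k+k6^{-k}(1+3q)^k+\beta k^{-k}+\beta k^2\pi_t.$$
Here $(1+2q)^k$ and $(1+3q)^k$ are $1+O_k(k^22^{-k/2})$. As $6>2^{5/2}$ and $\beta=2^{12k}$, the third and fourth terms on the right are $O_k(2^{-5k/2})$. Finally, $2^{-k}+\frac124^{-k}\le-\ln(1-2^{-k})$. ∎

**Claim 6.4.** *We have $\mathbb E_C\ln(1+\gamma Y)\ge\kappa\gamma u-\pi_t$.*

*Proof.* By (4.1), $\mathbb E_CY=k2^{-k}u$.

To bound $\mathbb E_CY^2$, suppose that the event in the definition of $Y$ occurs for both $\sigma^1$ and $\sigma^2$. There are at most $k^2$ choices for the positions of the true literal under $\sigma^1$ and the true literal under $\sigma^2$. The first of these positions holds one of $U(\sigma^1)$ possible literals. The remaining positions, at least $k-2$ in number, hold literals that are false under both assignments. If $R(\sigma^1,\sigma^2)\le q$, then by (6.2) the probability of all this is at most
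$$k^2\,\frac{U(\sigma^1)}{2N}\Big(\frac14+\frac q2\Big)^{k-2}\le10k^24^{-k}\,\frac{U(\sigma^1)}N.$$
Hence $\mathbb E_CY^2\le10k^24^{-k}u+\pi_t$. The claim follows from $\ln(1+\gamma Y)\ge\gamma(Y-Y^2/2)$ and the definition of $\kappa$. ∎

Lemma 6.2 follows by inserting Claims 6.3 and 6.4 into (6.1). The terms involving $u$ cancel.

*Proof of Proposition 4.3.* In the empty formula every variable is unsupported. Since $\kappa r=k\ln2+O_k(k^22^{-k})$,
$$f(0)=\ln2+\ln\big(1-\tfrac12e^{-\kappa r}\big)=\psi(0)+O_k(k^24^{-k}).$$
Let $T\le r$ be maximal such that $f\ge\psi-\delta$ on $[0,T]$. On this interval, Lemmas 6.1 and 6.2 give
$$f'\ge\psi'-O_k(k^22^{-5k/2})-o(1).$$
We integrate, and recall that $T\le2^k$ and $\delta=k^32^{-3k/2}/20$:
$$f(T)\ge\psi(T)-O_k(k^22^{-3k/2})-o(1)\ge\psi(T)-\delta/2.$$
Because $f$ is continuous, this forces $T=r$. ∎

## 7. The deletion argument

It remains to prove Proposition 4.4, for which we adapt [3, 16, 17]. We show that once $D(\Phi_t)$ is positive, it rarely stays constant for long. The reason is that a variable needs a star only if both of its truth values fail. This event has quadratically small probability, and that outweighs the cost of replacing $(k-1)$-clauses by $k$-clauses.

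### 7.1. Short clauses and full clauses

Let $\mathcal S$ be a set of partial assignments of some fixed set of variables. A collection of clauses *kills* $\mathcal S$ if each member of $\mathcal S$ violates at least one of them. Let $P(a,c)$ be the probability that $\mathcal S$ is killed by $\mathrm{Po}(a)$ random clauses of length $k-1$ together with $\mathrm{Po}(c)$ random clauses of length $k$, all independent. This function is non-decreasing in both arguments.

**Lemma 7.1.** *For every $\mathcal S$ and every integer $h\ge1$,*
$$\big(P(L,0)+1/h\big)^2\big(1-P(0,(Lh)^{3/2})\big)\le4/h^2.$$

*Proof.* Expose the clauses in the definition of $P(a,c)$. Let $\rho$ be the fraction of literals that are false under all surviving members of $\mathcal S$, with $\rho=0$ if none survives. One further clause kills the survivors exactly when all its literals are of this kind. Differentiating the Poisson series gives
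$$\partial_aP=\mathbb E\rho^{k-1},\qquad\partial_cP=\mathbb E\rho^k.$$
Let $g=\sqrt{Lh}$. Considering $\rho\ge1/g$ and $\rho<1/g$ separately, we see that $\rho^{k-1}\le g\rho^k+g^{-2}$. Thus the derivative of $a\mapsto P(a,g(L-a))$ is at most $g^{-2}$. With $Q=P(0,gL)$ this yields $P(L,0)\le Q+1/h$.

Next, split $\mathrm{Po}(hgL)$ clauses into $h$ independent batches. Each batch kills $\mathcal S$ on its own with probability $Q$, so $1-P(0,hgL)\le e^{-hQ}$. As $hgL=(Lh)^{3/2}$, the expression in the lemma is at most $h^{-2}(2+hQ)^2e^{-hQ}\le4h^{-2}$. ∎

### 7.2. Waiting times

For $1\le j\le N$ put
$$h_j=\Big\lceil2\sqrt{N/(\zeta j)}\,\Big\rceil\le3\sqrt{N/(\zeta j)},\qquad\ell_j=\frac{2(Lh_j)^{3/2}}N.$$

**Lemma 7.2.** *For large $N$ and all $z\in[0,2^k]$,*
$$\sum_{j=1}^N\mathbb P\big[D(\Phi_z)=D(\Phi_{z+\ell_j})=j\big]\le\zeta.$$

*Proof.* For a variable $v$, let $\Phi^v$ consist of the clauses of $\Phi$ that contain neither $v$ nor $\neg v$. We view it as a formula over the other $N-1$ variables. Starring $v$ shows that $D(\Phi)\le D(\Phi^v)+1$.

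Fix $j$, let $A_j$ be the event in the $j$th summand, and let $B_v$ be the event
$$D(\Phi_z)=j,\qquad D(\Phi_z^v)=D(\Phi_{z+\ell_j}^v)=j-1.$$
Suppose that $A_j$ occurs, and take an optimal partial assignment of $\Phi_{z+\ell_j}$. Each of its $j$ starred variables $v$ satisfies
$$j-1\le D(\Phi_z^v)\le D(\Phi_{z+\ell_j}^v)\le j-1,$$
so $B_v$ occurs. By symmetry, $j\,\mathbb P[A_j]\le N\,\mathbb P[B_v]$ for $v=x_N$.

Condition on $\Phi_z^v$, and suppose that $D(\Phi_z^v)=j-1$. Let $\mathcal S$ be the set of partial assignments of the other variables that have $j-1$ stars and violate no clause of $\Phi_z^v$. If $B_v$ occurs, then so do the following three events.

1. The clauses of $\Phi_z$ that contain $\neg v$ but not $v$ kill $\mathcal S$ once $\neg v$ is erased from them. Otherwise, setting $v$ to true would show that $D(\Phi_z)\le j-1$.
2. The same holds with the roles of $v$ and $\neg v$ exchanged.
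3. The clauses that avoid the variable $v$ and arrive during $(z,z+\ell_j]$ do not kill $\mathcal S$.

These events and $\Phi_z^v$ depend on disjoint parts of the Poisson process. Hence the three events are conditionally independent.

In (1), the clauses with a single occurrence of $\neg v$ turn into uniformly random $(k-1)$-clauses. Their number is Poisson with mean at most $kz/2\le L$. A clause with several occurrences of $\neg v$ exists with probability $O(1/N)$, which is at most $1/h_j$. So (1) and (2) each have probability at most $P(L,0)+1/h_j$.

The number of clauses in (3) is Poisson with mean $N\ell_j(1-1/N)^k\ge(Lh_j)^{3/2}$. Lemma 7.1 therefore gives
$$\mathbb P[A_j]\le\frac Nj\cdot\frac4{h_j^2}\,\mathbb P[D(\Phi_z^v)=j-1]\le\zeta\,\mathbb P[D(\Phi_z^v)=j-1].$$
Summing over $j$ completes the proof. ∎

*Proof of Proposition 4.4.* Let $J=\mathbb ED(\Phi_t)/\zeta$ and $z\in[s,t]$. If $\Phi_s$ is unsatisfiable, then $j=D(\Phi_z)\ge1$, and one of the following holds:

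* (a) $j>J$;
* (b) $D(\Phi_{z+\ell_j})=j$;
* (c) $j\le J$ and $D(\Phi_{z+\ell_j})>j$.

Event (a) has probability at most $\zeta$ by monotonicity and Markov's inequality. Event (b) has probability at most $\zeta$ by Lemma 7.2.

The function $z\mapsto D(\Phi_z)$ is non-decreasing. So in every realisation, the set of times $z$ with $D(\Phi_z)=j<D(\Phi_{z+\ell_j})$ has measure at most $\ell_j$. Integrating over $z\in[s,t]$, we obtain
$$(t-s)\,\mathbb P[\Phi_s\text{ is unsatisfiable}]\le2\zeta(t-s)+\sum_{1\le j\le\min\{J,N\}}\ell_j.$$
Since $\sum_{1\le j\le J}j^{-3/4}\le4J^{1/4}$, the last sum is at most
$$8(3L)^{3/2}\zeta^{-3/4}\Big(\frac JN\Big)^{1/4}\le\frac{42L^{3/2}}{\zeta}\Big(\frac{\mathbb ED(\Phi_t)}N\Big)^{1/4}.\qquad∎$$
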